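\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1.}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Approaching geodesics]{The sharp type for approaching geodesics in pseudoconvex domains of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the types for which a smoothly bounded pseudoconvex domain in $\C^2$ must have approaching geodesics for the Kobayashi distance. The property holds if the type is at most four, and fails for a real algebraic domain of type six. We also construct finite type domains in $\C^2$ with arbitrarily many Busemann functions at one boundary point. This answers a question of Arosio and Fiacchi.
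\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two geodesic rays $\gamma_1,\gamma_2$ of a metric space are {\sl asymptotic} if the distance between $\gamma_1(t)$ and $\gamma_2(t)$ is bounded. They are {\sl strongly asymptotic} if, for some $T\in\R$, the distance between $\gamma_1(t)$ and $\gamma_2(t+T)$ tends to $0$. The space has {\sl approaching geodesics} if asymptotic rays are always strongly asymptotic.

By a {\sl finite type domain} we mean a bounded pseudoconvex domain $D\subset\C^2$ with $C^\infty$ boundary of finite D'Angelo type. Its type is the largest type of a boundary point, and is an even number. Fiacchi \cite{Fi} proved that $D$ is Gromov hyperbolic for the Kobayashi distance $k_D$. Arosio and Fiacchi \cite[Question 1]{AF} then asked:

\medbreak
{\sl Does every finite type domain in $\C^2$ have approaching geodesics? Are its horofunction and Gromov compactifications equivalent?}
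\medbreak

The property is of interest because it makes Abate's horospheres \cite{Ab} well defined, and with them Julia's lemma. This rests on the following result \cite[Theorems 3.5 and 4.3]{AFGG}.

\begin{theorem*}[Arosio, Fiacchi, Gontard, Guerini]
If a proper geodesic Gromov hyperbolic space has approaching geodesics, then its horofunction and Gromov compactifications are equivalent. Bounded strongly pseudoconvex domains have approaching geodesics.
\end{theorem*}

For convex domains of finite type, \cite{AFGG} obtains the property for those rays which lie in complex geodesics. Biswas, Chatterjee and Sarkar \cite{BCS} found the exponential rate of approach in strongly convex domains. A Gromov hyperbolic domain without the property is given in \cite{AF}, but it is an infinitely connected planar domain.

Our main result decides the first question for every bound on the type.

\begin{theorem}\label{main}
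\begin{enumerate}
\item Every finite type domain in $\C^2$ of type at most four has approaching geodesics.
\item Let $P_0(w):=(\Im w)^2\big(4(\Re w)^2-5(\Im w)^2\big)^2$. For all small $\varepsilon>0$,
\[
D_\varepsilon:=\{(z,w)\in\C^2:\ |z|^2+P_0(w)-\varepsilon|w|^6+|w|^{12}<1\}
\]
is a domain of type six which does not have approaching geodesics.
\end{enumerate}
\end{theorem}

Part (1) comes from a local criterion, valid in every type.

\begin{theorem}\label{local}
Let $D\subset\C^2$ be a finite type domain and $\xi\in\partial D$. Suppose that there are holomorphic coordinates $(z,w)$ centered at $\xi$, an integer $m\geq2$ and constants $c,C>0$, $\nu\in(0,1)$ such that, near $\xi$,
\begin{equation}\label{pinch}
\{\Re z>C|w|^m+C|z|^{1+\nu}\}\subset D\subset\{\Re z>c|w|^m-C|z|^{1+\nu}\}.
\end{equation}
Then any two geodesic rays landing at $\xi$ are strongly asymptotic.
\end{theorem}

For $\varepsilon<0$ this criterion applies at every boundary point of $D_\varepsilon$. Thus the property is lost as $\varepsilon$ crosses $0$.

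The second question has a positive answer in type at most four, by Theorem \ref{main}(1) and the theorem quoted above. In general the answer is negative.

\begin{theorem}\label{busemann}
For every $\ell\geq1$ there are a finite type domain $D\subset\C^2$ with real algebraic boundary, and $2\ell$ geodesic rays which land at the same point of $\partial D$ and have pairwise different Busemann functions. In particular, the horofunction and Gromov compactifications of $D$ are not equivalent.
\end{theorem}

The type in Theorem \ref{busemann} is large and comes from a compactness argument. We do not know the least type for which the two compactifications can differ.

The method originates in the work of Bracci, Contreras, D\'iaz-Madrigal and Gaussier on orthogonal convergence \cite[Section 4]{BCDG}. They consider a planar domain lying between a half-plane and one of its horocycles. Distances are bounded from above in the inner domain, and lengths from below in the outer one. A detour from the real axis costs more than the gap between these bounds, so geodesics must approach the axis. In Section \ref{pinched} we prove Theorem \ref{local} by this comparison, with $\{\Re z>|w|^m\}$ as the outer domain.

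For the negative results we turn the comparison against the normal direction. The leading term of the boundary now changes sign, as in the examples of Kohn--Nirenberg \cite{KN} and Forn\ae ss \cite{Fo}. In Section \ref{lanes} an inner model provides {\sl lanes}, along which the logarithm of the boundary distance decreases at an average rate larger than $2$. In Section \ref{proof} we show that close to the normal the rate is at most $2+o(1)$, as in a half-plane. So the normal itself becomes the detour. In Section \ref{applications} we make a change of lane costly. The resulting picture resembles Hedlund's example on the three-torus \cite{He}.

\section{Geodesics and quasi-geodesics in finite type domains}\label{prelim}

Let $\D$ be the unit disc and $\Ha:=\{\Re z>0\}$. We write $\kappa_D$ for the Kobayashi metric, normalized so that $k_\Ha(1,x)=\frac12|\log x|$ for $x>0$. Geodesics are isometric images of intervals, and a {\sl disc in $D$} is a holomorphic map $\D\to D$. The letter $C$ denotes constants which may change from line to line.

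\begin{theorem}[{\cite[Theorem 1.1]{Fi}}]\label{fiacchi}
If $D\subset\C^2$ is a finite type domain, then $(D,k_D)$ is proper, geodesic and Gromov hyperbolic. The identity extends to a homeomorphism from the Gromov compactification onto $\overline D$.
\end{theorem}

Hence every geodesic ray lands, every boundary point is reached by a ray from any given point, and two rays are asymptotic exactly when they land at the same point. We also use the shadowing lemma \cite[Chapter III.H]{BH} in the following form. Let $\eta$ be a curve tending to $\xi\in\partial D$, with
\[
A^{-1}|s-s'|-B\leq k_D(\eta(s),\eta(s'))\leq A|s-s'|+B.
\]
Then $\eta$ is at finite Hausdorff distance from every geodesic ray landing at $\xi$.

\begin{remark}\label{integrate}
Let $F$ be a smooth map from an open set $O\subset D$ to a Riemannian manifold, and let $\Theta$ be continuous on $O$. The inequality $|dF|\leq\Theta\kappa_D$ can be checked at the centers of discs in $D$. By Royden's theorem \cite{Ro}, $k_D$ is the integrated form of $\kappa_D$. Moreover, almost minimizing curves between nearby points stay near those points. Hence, for every geodesic $\gamma$ in $O$, the curve $F\circ\gamma$ is locally Lipschitz, with speed at most $\Theta\circ\gamma$ almost everywhere.
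\end{remark}

Finally, let $V\in C^2(\overline\D)$. Green's representation formula and its derivative at $0$ give
\begin{equation}\label{green}
2V(0)-\partial_xV(0)=\frac1{2\pi}\int_{\partial\D}V\,|1-\zeta|^2\,d\theta-\frac1{2\pi}\int_\D\chi\,\Delta V\,dA,
\end{equation}
where $\chi(re^{i\theta}):=2\log\frac1r-(\frac1r-r)\cos\theta$. Since $\frac1{2\pi}\int|\chi|\,dA<2$, rotating and dilating shows that every $V\geq0$ in $C^2(\D)$ satisfies
\begin{equation}\label{harnack}
|\nabla V(0)|\leq\frac2rV(0)+2\sup_{|\zeta|\leq r}|\Delta V|,\qquad 0<r<1.
\end{equation}

\section{Proof of Theorem \ref{local}}\label{pinched}

We first measure the cost of a detour in $E:=\{(\Phi,\Psi)\in\C^2:\Re\Phi>|\Psi|^m\}$. Put $q:=|\Psi|^m/\Re\Phi$.

\begin{lemma}\label{defect}
Every disc $(\Phi,\Psi)$ in $E$ satisfies
\[
\frac{|\Phi'(0)|}{2\Re\Phi(0)}\leq\sqrt{1-q(0)},\qquad |\nabla q(0)|\leq C_m.
\]
\end{lemma}

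\begin{proof}
The automorphisms $(\lambda\Phi+ib,\lambda^{1/m}\Psi)$ allow us to assume $\Phi(0)=1$. Write $\Phi=(1+\psi)/(1-\psi)$. Then $\psi(0)=0$, $\Phi'(0)=2\psi'(0)$ and $\Re\Phi=(1-|\psi|^2)/|1-\psi|^2$. Now $\log|\Psi|$ is subharmonic, and $\log|1-\psi|$ is harmonic and vanishes at $0$. By Jensen's inequality and Parseval's identity,
\[
\log q(0)\leq\frac1{2\pi}\int_0^{2\pi}\log\big(1-|\psi(re^{i\theta})|^2\big)\,d\theta\leq\log\big(1-r^2|\psi'(0)|^2\big).
\]
Letting $r\to1$ gives the first inequality. The second follows from Cauchy's estimate, because $|\Psi|^m\leq\Re\Phi\leq3$ for $|\zeta|\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\eta(s):=(e^{-2s},0)$ for large $s$, and let $\gamma$ be a geodesic ray landing at $\xi$. It suffices to find $t_0$ with $k_D(\gamma(t),\eta(t+t_0))\to0$.

\step{1} For a small neighborhood $U$ of $\xi$ there is a holomorphic map $(\Phi,\Psi):D\cap U\to E$ such that $z\Phi\to1$ at $\xi$ and $q=\frac c2|w|^m/\Re(1/\Phi)$.

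\smallskip
Choose a small $\delta>0$ with $\cos((1+\nu)\vartheta)\leq-\delta$ for $|\vartheta-\frac\pi2|\leq\delta$. If $U$ is small, \eqref{pinch} gives $z\neq0$ and $|\arg z|<\frac\pi2+\delta$ on $D\cap U$. Let $Z:=z-C\delta^{-1}z^{1+\nu}$, with $C$ as in \eqref{pinch}. Where $|\arg z|\geq\frac\pi2-\delta$ we have $\Re Z\geq\Re z+C|z|^{1+\nu}$. Elsewhere $\Re z\geq|z|\sin\delta$. So, after shrinking $U$, in both cases
\[
\Re Z\geq\tfrac12(\Re z+C|z|^{1+\nu})>\tfrac c2|w|^m.
\]
Take $\Phi:=1/Z$ and $\Psi:=(c/2)^{1/m}wZ^{-2/m}$.

\smallskip
We now localize as in \cite{Ro}; compare also \cite{BCS}. Put $\Theta(x):=\coth k_D(x,D\setminus U)$. A disc in $D$ centered at $x$ maps $\{|\zeta|<1/\Theta(x)\}$ into $U$. Therefore Lemma \ref{defect} gives
\begin{equation}\label{outer}
\frac{|d\Phi|}{2\Re\Phi}\leq\Theta\sqrt{1-q}\;\kappa_D,\qquad|dq|\leq C\Theta\kappa_D\qquad\text{on }D\cap U.
\end{equation}
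Fix a neighborhood $V\Subset U$ of $\xi$. Since $D$ is bounded, $\Theta\leq\Theta_0$ on $D\cap\overline V$ for some constant $\Theta_0$.

\step{2} We have $k_D(\eta(s),D\setminus V)\geq s/\Theta_0-C$ and
\begin{equation}\label{quasi}
|s-s'|/\Theta_0-C\leq k_D(\eta(s),\eta(s'))\leq|s-s'|+C.
\end{equation}

The function $\Phi$ is bounded on $D\cap\partial V$, because $|Z|\geq\max(\frac12|z|,\frac c2|w|^m)$. Also $\Phi(\eta(s))=(1+o(1))e^{2s}$ and $k_\Ha(a,b)\geq\frac12\big|\log|a/b|\big|$. By \eqref{outer}, a curve from $\eta(s)$ which leaves $V$ has length at least $s/\Theta_0-C$. A curve from $\eta(s)$ to $\eta(s')$ inside $V$ has length at least $|s-s'|/\Theta_0-C$. This proves both lower bounds. For the upper bound, note that $\partial D$ is smooth and tangent to $\{\Re z=0\}$ at $\xi$. Hence $D$ contains a disc $\{|z-r|<r,\ w=0\}$.

\step{3} Write $\Phi(\gamma(t))=X(t)+iY(t)$, $a:=X'/(2X)$ and $b:=Y'/(2X)$. Then $1-a$, $b^2$ and $q\circ\gamma$ are integrable near $+\infty$.

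\smallskip
By the shadowing lemma there are $M$ and $s(t)$ with $k_D(\gamma(t),\eta(s(t)))\leq M$, and \eqref{quasi} gives $s(t)\geq t-C$. So $k_D(\gamma(t),D\setminus V)\geq t/\Theta_0-C$. This has two consequences for large $t$. First, $\Theta(\gamma(t))^2\leq1+e(t)$ with $e(t):=Ce^{-2t/\Theta_0}$. Second, almost minimizing curves from $\gamma(t)$ to $\eta(s(t))$ stay in $V$, so $\Phi(\gamma(t))$ is at bounded hyperbolic distance from $\Phi(\eta(s(t)))$. Hence $\frac12\log X(t)\geq t-C$, which says that $\int^t(1-a)$ is bounded above.

By \eqref{outer} and Remark \ref{integrate}, $a^2+b^2\leq1+e-q$ almost everywhere. Equivalently,
\[
(1-a)^2+b^2+q\leq2(1-a)+e.
\]
The right-hand side is therefore nonnegative with bounded integral, and the claim follows.

\step{4} There is $t_0$ with $k_D(\gamma(t),\eta(t+t_0))\to0$.

\smallskip
By Step 3, $\frac12\log X(t)-t$ has a finite limit $t_0$. Since $b\in L^2$, for a fixed large $t_1$ we have
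\[
\frac{|Y(t)|}{X(t)}\leq o(1)+C\int_{t_1}^te^{-2(t-s)}|b(s)|\,ds\longrightarrow0.
\]
The function $q\circ\gamma$ is integrable, and it is Lipschitz by \eqref{outer}. So it tends to $0$. Put $x:=e^{-2(t+t_0)}$. By Step 1, the coordinates of $\gamma(t)$ satisfy $z=(1+o(1))x$ and $|w|^m=o(x)$. By \eqref{pinch}, $D$ contains the bidisc $\{|z-x|<x/2,\ |w|<c_1x^{1/m}\}$ for some fixed $c_1>0$. In this bidisc the distance from $\gamma(t)$ to the center $\eta(t+t_0)$ tends to $0$.
\end{proof}

\section{Lanes in Hartogs domains}\label{lanes}

\begin{definition}
Let $P$ be a real homogeneous polynomial on $\C$ of even degree $m\geq4$. Its {\sl profile} $p$ is defined by $P(e^{s/m})=e^{\Re s}p(\Im s)$. Given $A\geq1$, we call $P$ {\sl $A$-admissible} if $p$ is even, $|p|\leq A$, and $\mu:=p''+p$ satisfies $A^{-1}\leq\mu\leq A$. In this case we set
\[
\rho(z,w):=1-|z|^2-P(w)-|w|^{2m},\qquad D_P:=\{\rho>0\},\qquad f:=w^{m/2}.
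\]
\end{definition}

Note that $\Delta P=\mu(m\arg w)\,\Delta|f|^2$. On $D_P$ the functions $|z|$, $|f|$ and $\rho$ are bounded in terms of $A$. The set $D_P$ is connected, since one can shrink first $z$ and then $w$ radially to $0$. At a boundary point with $z=0$ we have $|w|\,\partial\rho/\partial|w|=-m(1+|w|^{2m})\neq0$, so the boundary is smooth. The function $-\rho$ is plurisubharmonic, and strictly so for $w\neq0$. The remaining boundary points form the circle $\Gamma:=\{|z|=1,\ w=0\}$ and have type $m$. Thus $D_P$ is a domain of type $m$.

\begin{lemma}\label{apriori}
Let $\varphi=(z,w)$ be a disc in $D_P$, $u:=\rho\circ\varphi$ and $f:=w^{m/2}$. Then $\|f-f(0)\|^2_{H^2}\leq Au(0)$. For $c\geq0$ and $0<r<1$,
\begin{equation}\label{gradient}
|\nabla u(0)|\leq\frac2ru(0)+8\sup_{|\zeta|\leq r}|\mu(m\arg w)-c|\,|f'|^2.
\end{equation}
In particular $|d\log\rho|\leq C\kappa_{D_P}$ and $|df|\leq C\sqrt\rho\,\kappa_{D_P}$, where $C$ depends only on $A$.
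\end{lemma}

\begin{proof}
The function
\[
V:=u+|z-z(0)|^2+c|f-f(0)|^2+|f^2-f(0)^2|^2
\]
is positive, has the same value and gradient as $u$ at $0$, and satisfies $\Delta V=4(c-\mu(m\arg w))|f'|^2$. For $c=A^{-1}$ it is superharmonic, which gives the $H^2$ bound. Inequality \eqref{gradient} is \eqref{harnack} for $V$. The last assertion follows by taking $r=\frac12$ and $c=0$.
\end{proof}

For $w\neq0$ let $\sigma:=m\log w-\log\rho$, which is defined modulo $2\pi im$. The {\sl lane} of width $R$ is the relatively closed set
\[
\Lambda(R):=\{x\in D_P:\ w\neq0,\ |\sigma(x)|\leq R\text{ for some determination of }\sigma\}.
\]
The rotations $(z,w)\mapsto(e^{i\theta}z,w)$ are automorphisms of $D_P$ which preserve $\Lambda(R)$. We let $d(x,y)$ be the minimum of $k_{D_P}(x,y')$ over all rotations $y'$ of $y$. This is a pseudodistance.

Lanes are fast when the profile satisfies the following condition:
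\begin{equation}\label{sector}
\text{for some }\beta\in(1,3],\quad p(\beta\pi/2)<0,\quad\text{and either }\beta=3\text{ or }p(0)\leq0.
\end{equation}
We first show this in a model. The disc we use fills a sector, an idea familiar from the work of Baouendi and Tr\`eves \cite{BT}.

\begin{lemma}\label{model}
Let $p$ be a bounded, even, continuous function satisfying \eqref{sector}, and assume that $\Pi(s):=e^{\Re s}p(\Im s)$ is subharmonic. Let
\[
M:=\{(Z,s)\in\C^2:\Re Z>\Pi(s)\},\qquad Y(r,\sigma):=(r+r\Pi(\sigma),\ \sigma+\log r).
\]
Then there are $\sigma_*\in\R$ and $L>0$ with $k_M(Y(e^{-L},\sigma_*),Y(1,\sigma_*))<L/2$.
\end{lemma}

\begin{proof}
For $t\in\Ha$ put $s(t):=\beta\log\frac t{1+t}$ and $v:=\Pi\circ s$. The function $v$ is bounded, subharmonic, and continuous on $\overline\Ha$. Its boundary function $b(y):=v(iy)$ is even, and $b(y)/|y|^\beta\to p(\beta\pi/2)<0$ as $y\to0$.

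Let $h\geq v$ be the Poisson integral of $b$. Let $Z(t)$ be holomorphic and real on $(0,\infty)$, with $\Re Z=\Re t+h$. Then $u:=\Re Z-v\geq\Re t$, so $(Z,s)$ maps $\Ha$ into $M$. For $t>0$,
\[
\frac{u(t)}t=1+\frac1\pi\int_\R\frac{b(y)\,dy}{t^2+y^2}-\frac{v(t)}t.
\]
Since $\beta>1$, this has a finite limit $a\geq1$ as $t\to0$, and
\[
\frac{u(t)}t-a=-\frac{t^2}\pi\int_\R\frac{b(y)\,dy}{y^2(t^2+y^2)}-\frac{v(t)}t.
\]
The last integral tends to $-\infty$ as $t\to0$, because $\beta\leq3$. In both cases of \eqref{sector} we have $v(t)\leq Ct^3$. Hence $u(t_0)/t_0>a$ for some $t_0>0$.

Choose $t_1\in(0,t_0)$ so small that $u(t_1)/t_1<u(t_0)/t_0$ and $e^Lu(t_1)>u(t_0)$, where $L:=s(t_0)-s(t_1)$. This is possible since $e^Lu(t_1)$ is comparable to $t_1^{1-\beta}$. Put $\sigma_*:=s(t_1)-\log u(t_1)$, so that $(Z(t_1),s(t_1))=Y(u(t_1),\sigma_*)$.

Follow the disc $(Z,s)$ from $t_1$ to $t_0$. Then move in the half-plane $M\cap\{s=s(t_0)\}$ to the point $Y(e^Lu(t_1),\sigma_*)$. The total length is at most
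\[
\frac12\log\frac{t_0}{t_1}+\frac12\log\frac{e^Lu(t_1)}{u(t_0)}<\frac L2.
\]
We conclude by applying an automorphism $(Z,s)\mapsto(\lambda Z,s+\log\lambda)$, which sends $Y(r,\sigma)$ to $Y(\lambda r,\sigma)$.
\end{proof}

\begin{proposition}\label{fast}
Let $(P_N)$ be a sequence, possibly constant, of $A$-admissible polynomials. Suppose that their profiles $p_N$ converge locally uniformly to a function $p$ satisfying \eqref{sector}. Then there is $\tau\in(0,\frac12)$ with the following property. For every $R$ there is $C_R$ such that, in $D_{P_N}$ and for all large $N$,
\[
d(x,y)\leq\tau\Big|\log\frac{\rho(x)}{\rho(y)}\Big|+C_R\qquad\text{for all }x,y\in\Lambda(R).
\]
\end{proposition}

\begin{proof}
Take $\sigma_*$ and $L$ from Lemma \ref{model}, and choose $\tau<\frac12$ such that the distance in that lemma is less than $\tau L$. We may assume $R\geq|\sigma_*|$.

Let $\Pi_N(s):=e^{\Re s}p_N(\Im s)$, $\rho_N^*:=1-|z|^2-\Pi_N(s)-e^{2\Re s}$ and $D_N^*:=\{\rho^*_N>0\}$. Define $D^*$ in the same way using $p$. It is connected, for the same reason as $D_P$. With $m=\deg P_N$, the map $(z,s)\mapsto(z,e^{s/m})$ sends $D_N^*$ into $D_{P_N}$ and does not increase distances. Up to a rotation, each $x\in\Lambda(R)$ is the image of
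\[
X_N(r,\sigma):=\Big(\sqrt{1-r-r\Pi_N(\sigma)-r^2e^{2\Re\sigma}},\ \sigma+\log r\Big),
\]
with $r=\rho(x)$ and $|\sigma|\leq R$. So it suffices to estimate the distances between these points in $D_N^*$.

Let $T_r(Z,s):=(1-rZ/2,\ s+\log r)$. As $r\to0$ and $N\to\infty$, locally uniformly,
\[
r^{-1}\rho_N^*(T_r(Z,s))\to\Re Z-\Pi(s),\qquad T_r^{-1}X_N(\lambda r,\sigma)\to Y(\lambda,\sigma).
\]
Thus $T_r$ eventually maps any given domain $M'\Subset M$ into $D_N^*$. Also $k_{M'}$ decreases to $k_M$ as $M'$ exhausts $M$. Hence there is $r_0>0$ such that, for $r\leq r_0$ and large $N$,
\begin{align*}
k_{D_N^*}(X_N(e^{-L}r,\sigma_*),X_N(r,\sigma_*))&\leq\tau L,\\
k_{D_N^*}(X_N(\lambda r,\sigma),X_N(r,\sigma_*))&\leq C\qquad(e^{-L}\leq\lambda\leq1,\ |\sigma|\leq R).
\end{align*}
For large $N$, the points $X_N(r,\sigma)$ with $r\geq r_0$ and $|\sigma|\leq R$ lie in a fixed domain which is relatively compact in $D^*$ and contained in $D_N^*$. Their mutual distances are therefore bounded.

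Consequently each $X_N(r,\sigma)$ is at bounded distance from $X_N(r_0e^{-jL},\sigma_*)$, where $j=\max(0,\lfloor L^{-1}\log(r_0/r)\rfloor)$. Consecutive points of this chain are at distance at most $\tau L$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
At a boundary point of type $m$ there are local coordinates in which the domain is
\[
\Re z>P(w)+O(|w|^{m+1}+|z||w|+|z|^2),
\]
where $P\neq0$ is homogeneous of degree $m$, subharmonic, and without harmonic terms. Replacing $z$ by $z+aw^m$ adds $\Re(aw^m)$ to $P$. We have $|z||w|\leq|w|^{m+1}+|z|^{1+1/m}$. So \eqref{pinch} holds, with $\nu=1/m$, as soon as some $P+\Re(aw^m)$ is positive for $w\neq0$.

For $m=2$ this is clear. For $m=4$, a linear change of $w$ gives $P=|w|^4+b|w|^2\Re w^2$ with $b\geq0$, and subharmonicity means $b\leq\frac43$. With $x=\cos(2\arg w)$,
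\[
P+\tfrac12\Re w^4=|w|^4\big(x^2+bx+\tfrac12\big),
\]
which is positive since $b^2<2$. Theorems \ref{local} and \ref{fiacchi} now give the result.
\end{proof}

We turn to type six. Writing $w=x+iy$, we find
\[
\Delta P_0=2(4x^2-18y^2)^2+22y^4.
\]
Hence $Q:=P_0-\varepsilon_0|w|^6$ is subharmonic for some $\varepsilon_0>0$. The zero set of $P_0$ consists of the three lines with directions $0,\pm\alpha$, where $\tan\alpha=2/\sqrt5$. In particular $\frac\pi6<\alpha<\frac\pi4$.

The key point is a weighted inequality of M.~Riesz type. The use of a homogeneous subharmonic function in its proof is in the spirit of \cite{Pi}.

\begin{lemma}\label{riesz}
There is $C_1$ such that every $w$ holomorphic near $\overline\D$ with $w(0)=0$ satisfies
\[
\int_{\partial\D}|w|^6|1-\zeta|^2\,d\theta\leq C_1\int_{\partial\D}P_0(w)|1-\zeta|^2\,d\theta.
\]
\end{lemma}

\begin{proof}
Let $J$ be the integral on the right and let $F:=w^2$. Below, $\delta$ runs over $1,\frac12,\frac14,\dots$.

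\step{1} There are numbers $I_\delta$ with $\sum I_\delta^3\leq CJ$ such that $|F(a)|\leq CI_\delta/\delta$ and $|F'(a)|\leq CI_\delta/\delta^2$ whenever $1-|a|$ and $|1-a|$ are both comparable to $\delta$.

\smallskip
Fix $\eta>0$ with $2\alpha+\eta\frac\pi2<\frac\pi2$. On the zero set of $P_0$ we have $|\arg w^2|\leq2\alpha$. By compactness and homogeneity, there is $c>0$ such that
\begin{equation}\label{cone}
c|w|^2\leq\Re(e^{i\vartheta}w^2)+CP_0(w)^{1/3}\qquad\text{for }w\in\C,\ |\vartheta|\leq\eta\tfrac\pi2.
\end{equation}
Let $h_\delta(\zeta):=\delta^\eta(1-\zeta)^\eta(1-\zeta+\delta)^{-2\eta}$. Since $\arg(1-\zeta+\delta)$ lies between $0$ and $\arg(1-\zeta)$, we have $|\arg h_\delta|\leq\eta\frac\pi2$. Moreover $|h_\delta|$ is comparable to $\min(|1-\zeta|/\delta,\ \delta/|1-\zeta|)^\eta$, so
\[
\sum_\delta|h_\delta|\leq C,\qquad\int_{\partial\D}\frac{|h_\delta|}{|1-\zeta|}\,d\theta\leq C.
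\]
Put $I_\delta:=\int_{\partial\D}P_0(w)^{1/3}|h_\delta|\,d\theta$. H\"older's inequality gives
\[
I_\delta^3\leq C\int_{\partial\D}P_0(w)|1-\zeta|^2|h_\delta|\,d\theta,
\]
and therefore $\sum I_\delta^3\leq CJ$.

Since $F(0)=0$, the function $Fh_\delta$ has mean zero on $\partial\D$. So \eqref{cone} yields $\|Fh_\delta\|_{H^1}\leq CI_\delta$. On the disc of center $a$ and radius $(1-|a|)/2$ the function $|h_\delta|$ is comparable to $1$, and hence $|F|\leq CI_\delta/\delta$ there. Cauchy's estimate gives the bound for $F'(a)$.

\step{2} We have $\int_{\partial\D}Q(w)|1-\zeta|^2\,d\theta\geq-CJ$.

\smallskip
The function $Q\circ w$ vanishes at $0$ together with its gradient. By \eqref{green}, the integral equals $\int_\D\chi\,\Delta(Q\circ w)\,dA$. Here
\[
0\leq\Delta(Q\circ w)\leq C|w|^4|w'|^2\leq C|F||F'|^2.
\]
With $t=\log\frac1r$ we have $\chi(re^{i\theta})=2(t-\sinh t\cos\theta)$. So, for $r\geq\frac12$, the inequality $\chi<0$ forces $|\theta|\leq Ct$ and $|\chi|\leq Ct^3$.

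Let $N_\delta:=\{a:\chi(a)<0,\ \delta/2<1-|a|\leq\delta\}$. Then Step 1 applies on $N_\delta$, and $\int_{N_\delta}|\chi|\,dA\leq C\delta^5$. For $\delta=1$ the latter holds because $\chi$ is integrable. It follows that
\[
\int_\D\chi\,\Delta(Q\circ w)\,dA\geq-C\sum_\delta\delta^5\cdot\frac{I_\delta^3}{\delta^5}\geq-CJ.
\]

Since $Q=P_0-\varepsilon_0|w|^6$, Step 2 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $0<\varepsilon<\min(\varepsilon_0,1/C_1)$ and $P:=P_0-\varepsilon|w|^6$. Then $P$ is $A$-admissible for some $A$, and $D:=D_\varepsilon=D_P$ has type six. The profile satisfies $p(0)=p(6\alpha)=-\varepsilon$, so \eqref{sector} holds with $\beta=12\alpha/\pi\in(2,3)$. Let $\tau<\frac12$ be given by Proposition \ref{fast}.

\step{1} For every $\eta>0$ there is $c>0$ such that $|d\log\rho|\leq(2+\eta)\kappa_D$ on $\{|w|^6<c\rho\}$.

\smallskip
Suppose not. Then there are discs $(z_n,w_n)$ in $D$ such that, with $u_n:=\rho(z_n,w_n)$ and $W_n:=u_n(0)^{-1/6}w_n$, we have $W_n(0)\to0$ and $\partial_x\log u_n(0)>2+\eta$. By Lemma \ref{apriori} we may assume that $W_n\to W$ locally uniformly, with $W(0)=0$. The function
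\[
h_n:=\frac{u_n+|z_n-z_n(0)|^2+|w_n^6-w_n(0)^6|^2}{u_n(0)}+P(W_n)
\]
is harmonic and larger than $P(W_n)$. Also $h_n(0)\to1$ and $\partial_xh_n(0)=\partial_x\log u_n(0)+o(1)$. For $r<1$, formula \eqref{green} gives
\[
2h_n(0)-r\,\partial_xh_n(0)\geq\frac1{2\pi}\int_{\partial\D}P(W_n(r\zeta))\,|1-\zeta|^2\,d\theta.
\]
By Lemma \ref{riesz} applied to $W(r\zeta)$, the limit of the right-hand side is nonnegative. Thus $2+\eta\leq2/r$ for every $r<1$, a contradiction.

\smallskip
Now let $\gamma$ be a geodesic ray from $0$ which lands at a point of $\Gamma$, and let $g(z,w):=(z,-w)$. The ray $g\gamma$ lands at the same point, so the two rays are asymptotic. Assume that they are strongly asymptotic. Since both start at $0$, the shift $T$ is zero, that is, $k_D(\gamma(t),g\gamma(t))\to0$. Put $r(t):=\rho(\gamma(t))$, and note that $r(t)\to0$.

\step{2} Along $\gamma$ we have $|w|^6/\rho\to0$, and $\log\frac1{r(t)}\leq(2+o(1))t$.

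\smallskip
The function $f=w^3$ changes sign under $g$. Apply the last assertion of Lemma \ref{apriori} along a geodesic from $\gamma(t)$ to $g\gamma(t)$. We obtain $2|f(\gamma(t))|=o(\sqrt{r(t)})$, which is the first claim. The second follows from Step 1 and Remark \ref{integrate}.

\step{3} We have $t\leq\tau\log\frac1{r(t)}+C$ for large $t$.

\smallskip
Write $\gamma(t)=(z,w)$ and $r=r(t)$. By Step 2, $1-|z|^2=(1+o(1))r$. For a small fixed $c>0$, the disc $\{z\}\times\{|w'|^6<cr\}$ therefore lies in $D$, and $r/4\leq\rho\leq2r$ on it. Hence $\gamma(t)$ is at bounded distance from $x_t:=(z,\frac12(cr)^{1/6})$, and $x_t$ belongs to a fixed lane $\Lambda(R)$. Rotations fix $0$, so $k_D(0,x_t)=d(0,x_t)$. Proposition \ref{fast} bounds this by $\tau\log\frac1r+C$. Since $t=k_D(0,\gamma(t))$, the claim follows.

\smallskip
Steps 2 and 3 give $1\leq2\tau$, a contradiction. So $\gamma$ and $g\gamma$ are not strongly asymptotic.
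\end{proof}

\section{Applications to Busemann functions}\label{applications}

The Busemann function of a ray $\gamma$ in $D$, with base point $0$, is
\[
B_\gamma(x):=\lim_{t\to\infty}\big[k_D(x,\gamma(t))-k_D(0,\gamma(t))\big].
\]
If the horofunction and Gromov compactifications are equivalent, then by Theorem \ref{fiacchi} the function $k_D(\cdot,y)-k_D(0,y)$ has a limit as $y\to\xi\in\partial D$. All rays landing at $\xi$ then have the same Busemann function. So it suffices to prove the first assertion of Theorem \ref{busemann}.

Fix $\ell\geq1$. For $N\geq4$ let $m:=2\ell N$ and
\[
P_N(w):=|w|^m+12\sum_{j=1}^{2N-1}\frac{w^{\ell j}\,\overline w^{\,\ell(2N-j)}}{\max(j,2N-j)}.
\]
The profile of $P_N$ is
\[
p_N(y)=1+12\sum_{|j|<N}\frac{e^{ijy/N}}{N+|j|}.
\]
The function $\mu_N:=p_N''+p_N$ is given by the Fej\'er kernel:
\[
\mu_N(y)=1+\frac{12}N\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{ijy/N}=1+12\Big(\frac{\sin(y/2)}{N\sin(y/2N)}\Big)^2.
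\]
Hence $P_N$ is $25$-admissible, and
\begin{equation}\label{fejer}
|\mu_N'|\leq12,\qquad0\leq\mu_N(y)-1\leq\frac{12\pi^2}{\operatorname{dist}(y,2\pi N\Z)^2}.
\end{equation}

The profiles converge locally uniformly to
\[
p(y)=1+24\int_0^1\frac{\cos(xy)}{1+x}\,dx.
\]
For $y=\frac{3\pi}2$, the integral over $[0,\frac13]$ is at most $\frac2{3\pi}$. On $[\frac13,1]$ the cosine is nonpositive, is symmetric about $\frac23$, and has integral $-\frac4{3\pi}$. By convexity of $1/(1+x)$, this interval contributes at most $-\frac35\cdot\frac4{3\pi}$. Thus $p(\frac{3\pi}2)\leq1-\frac{16}{5\pi}<0$, and \eqref{sector} holds with $\beta=3$. Let $\tau<\frac12$ be given by Proposition \ref{fast}.

Write $D:=D_{P_N}$. The automorphism $g(z,w):=(z,e^{i\pi/\ell}w)$ preserves $\rho$ and $d$, and adds $2\pi iN$ to $\sigma$. We obtain $2\ell$ lanes $\Lambda_j:=g^j\Lambda(R)$, indexed by $j\in\Z/2\ell\Z$.

\begin{proof}[Proof of Theorem \ref{busemann}]
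Fix $\eta>0$ with $b:=\tau(2+\eta)<1$.

\step{1} There is $R$ such that, for all $N\geq R$, we have $|d\log\rho|\leq(2+\eta)\kappa_D$ outside $\bigcup_j\Lambda_j$.

\smallskip
Suppose not. Then there are $N_n\geq n$ and discs $\varphi_n=(z_n,w_n)$, centered outside the lanes of width $n$, such that $u_n:=\rho\circ\varphi_n$ satisfies $|\nabla u_n(0)|>(2+\eta)u_n(0)$. Let $m_n:=2\ell N_n$ and $F_n:=w_n^{m_n/2}/\sqrt{u_n(0)}$. By Lemma \ref{apriori}, $F_n-F_n(0)$ is bounded in $H^2$. Fix $r<1$ with $2/r<2+\eta$. By \eqref{gradient}, we reach a contradiction once we find constants $c_n\geq0$ such that, along a subsequence,
\[
\sup_{|\zeta|\leq r}|\mu_{N_n}(m_n\arg w_n)-c_n|\,|F_n'|^2\to0.
\]

If $|F_n(0)|\to\infty$, then $F_n/F_n(0)\to1$ uniformly for $|\zeta|\leq r$. So the oscillation of $m_n\arg w_n$ there tends to $0$. By \eqref{fejer} we may take $c_n:=\mu_{N_n}(m_n\arg w_n(0))$.

Otherwise we may assume that $F_n\to F$ locally uniformly, and we take $c_n:=1$. If $F\equiv0$ we are done. If not, then $F$ has no zeros by Hurwitz's theorem, because every zero of $F_n$ has multiplicity at least $m_n/2\to\infty$. So $m_n\arg w_n$ has bounded oscillation for $|\zeta|\leq r$, and $\Re\sigma(\varphi_n(0))=\log|F_n(0)|^2$ is bounded. Since $\varphi_n(0)$ avoids the lanes of width $n$, the distance from $m_n\arg w_n(0)$ to $2\pi N_n\Z$ tends to infinity. Now \eqref{fejer} gives the claim.

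\smallskip
Fix this $R$, and let $C_R$ be as in Proposition \ref{fast}.

\step{2} The Kobayashi distance between two different lanes tends to infinity with $N$.

\smallskip
Consider a disc $(z,w)$ in $D$ whose center has $w\neq0$ and $|\sigma|\leq N$. By Lemma \ref{apriori}, $|f|\leq|f(0)|(1+5e^{-\Re\sigma/2})$ for $|\zeta|\leq\frac12$. So there $|w|\leq e^\lambda|w(0)|$, with $\lambda:=(4+|\sigma|)/m\leq1$. The Schwarz--Pick lemma gives $|w'(0)/w(0)|\leq4\sinh\lambda\leq8\lambda$. Together with $|d\log\rho|\leq C\kappa_D$, this shows that
\[
|d\sigma|\leq C(1+|\sigma|)\kappa_D\qquad\text{where }|\sigma|\leq N,
\]
with $C$ independent of $N$.

Let $N>R$, and follow a determination of $\sigma$ along a curve from $\Lambda_0$ to another lane, starting with $|\sigma|\leq R$. As long as $|\sigma|\leq N$, the curve avoids both $\{w=0\}$ and the other lanes. So it reaches $|\sigma|=N$, and its length is at least $C^{-1}\log\frac{1+N}{1+R}$.

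\smallskip
Fix $N$ so large that Step 1 and Proposition \ref{fast} apply, and that different lanes are at distance at least $(C_R+1)/(1-b)$. Suppose that a geodesic segment joins $q\in\Lambda_i$ to $q'\in\Lambda_j$ and meets no lane in between. By Step 1, $|\log(\rho(q)/\rho(q'))|\leq(2+\eta)k_D(q,q')$. Hence
\begin{equation}\label{shortcut}
d(g^{-i}q,g^{-j}q')\leq b\,k_D(q,q')+C_R.
\end{equation}
If $i\neq j$, the right-hand side is at most $k_D(q,q')-1$.

\step{3} If $x,y\in\Lambda_0$ and $j\neq0$, then $d(x,g^jy)\geq d(x,y)+1$.

\smallskip
Put $a_j:=d(x,g^jy)$. For $j\neq0$, take a geodesic of length $a_j$ from $x$ to a rotation $y'$ of $g^jy$. Let $q'$ be its first point in a lane $\Lambda_i$ with $i\neq0$. Let $q$ be its last point in $\Lambda_0$ before $q'$. By \eqref{shortcut},
\[
a_{j-i}\leq d(x,q)+d(q,g^{-i}q')+d(g^{-i}q',g^{-i}y')\leq a_j-1.
\]
So the minimum of the $a_j$ is attained only at $j=0$, and $a_j\geq a_0+1$ for $j\neq0$.

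\step{4} There are a geodesic ray $\gamma$ and times $t_n\to\infty$ such that $\gamma(0)\in\Lambda_0$, $\gamma(t_n)\in\Lambda_0$ and $d(\gamma(0),\gamma(t_n))=t_n$.

\smallskip
Fix $x_0\in\Lambda_0$. Choose $y_n\in\Lambda_0$ with $\rho(y_n)\to0$, rotated so that $k_D(x_0,y_n)=d(x_0,y_n)$. Let $\gamma_n$ be a geodesic from $x_0$ to $y_n$. By the triangle inequality, $d=k_D$ for every pair of points of $\gamma_n$.

The geodesic $\gamma_n$ meets no other lane. Indeed, if it contained $q\in\Lambda_j$ with $j\neq0$, then Step 3 would give
\[
d(x_0,y_n)=d(x_0,q)+d(q,y_n)\geq d(x_0,g^{-j}q)+d(g^{-j}q,y_n)+2,
\]
contradicting the triangle inequality. So, by \eqref{shortcut} with $i=j=0$, each arc of $\gamma_n$ outside $\Lambda_0$ has length at most $C_R/(1-b)$. A subsequence of $(\gamma_n)$ converges to a ray $\gamma$. Since $\Lambda_0$ is closed in $D$, this ray has the required properties.

\smallskip
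On $\Lambda_0$ we have $|w|^m\leq e^R\rho$. Hence $\gamma$ lands at a point $\xi\in\Gamma$, and so do all the rays $g^j\gamma$. For $j\neq0$, Step 3 gives
\[
k_D(x_0,g^j\gamma(t_n))\geq t_n+1=k_D(x_0,\gamma(t_n))+1.
\]
Since $g$ fixes $0$, it follows that $B_{g^j\gamma}(x_0)\geq B_\gamma(x_0)+1$. Finally, $B_{g^{i+j}\gamma}=B_{g^j\gamma}\circ g^{-i}$ for every $i$. So the $2\ell$ Busemann functions are pairwise different.
\end{proof}

\end{document}
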